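\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator*{\Clim}{UC-lim}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{A short proof of the polynomial Szemer\'edi theorem\\
for intersective polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_1,\dots,p_r\in\Q[n_1,\dots,n_m]$ be integer valued on $\Z^m$.
Bergelson, Leibman and Lesigne showed that every set of integers of positive
upper Banach density contains configurations
$\{a,a+p_1(n),\dots,a+p_r(n)\}$, and does so for a syndetic set of $n$,
precisely when the $p_i$ have a common root modulo every $k\in\N$.
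We give a shorter proof. The reduction to nilsystems is kept.
On a nilmanifold we average only over the common roots modulo a suitable $k$,
and a brief induction shows that the orbit of a point is then equidistributed
on a subnilmanifold passing through that point. Up to translation only
countably many subnilmanifolds occur, so recurrence for measurable sets follows
from the continuity of translations in $L^1$. This replaces the study of the
orbit of the diagonal, the differential geometry and the description of
polynomial orbits on tori in the original proof.
\end{abstract}

%=====================================================
\section{Introduction}

An \emph{integral polynomial on $\Z^m$} is an element of $\Q[n_1,\dots,n_m]$
that maps $\Z^m$ into $\Z$. For a family $P=\{p_1,\dots,p_r\}$ of such
polynomials and a set $E\subseteq\Z$, write
\[
N_P(E)=\bigl\{n\in\Z^m:\ \{a,a+p_1(n),\dots,a+p_r(n)\}\subseteq E
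\text{ for some }a\bigr\}.
\]
Suppose that the upper Banach density
$d^*(E)=\limsup_{N-M\to\infty}\frac{|E\cap[M,N)|}{N-M}$ is positive.
When all the $p_i$ vanish at the origin, $N_P(E)$ is infinite by the polynomial
Szemer\'edi theorem of Bergelson and Leibman \cite{BL}. It is even
\emph{syndetic}, in the sense that finitely many of its translates cover $\Z^m$
(\cite{BM}).

Once constant terms are allowed, congruences get in the way: no two multiples
of $4$ differ by $n^2+2$. Put
\[
R_k=\{n\in\Z^m:\ p_1(n)\equiv\dots\equiv p_r(n)\equiv0\pmod k\},\qquad k\in\N.
\]
The polynomials are \emph{jointly intersective} if every $R_k$ is nonempty.
This can happen without a rational root, as for $(n^2-13)(n^2-17)(n^2-221)$.
Bergelson, Leibman and Lesigne proved that congruences are the only obstruction.

\begin{theorem}[{\cite[Theorem 1.1]{BLL}}]\label{T-main}
For a family $P=\{p_1,\dots,p_r\}$ of integral polynomials on $\Z^m$,
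the following three conditions are equivalent:\\
{\rm(i)} $N_P(E)$ is nonempty whenever $d^*(E)>0$;\\
{\rm(ii)} $N_P(E)$ is syndetic whenever $d^*(E)>0$;\\
{\rm(iii)} $p_1,\dots,p_r$ are jointly intersective.
\end{theorem}

The case $r=m=1$ is due to Kamae and Mend\`es France \cite{KM}, and families of
the form $\{p,2p,\dots,rp\}$ were treated by Frantzikinakis \cite{Fr}.
Bergelson and Robertson \cite{BR} extended the theorem to rings of integers,
and Frantzikinakis and Sclosa \cite{FS} recently obtained a multidimensional
version for pairwise independent polynomials. Both extensions build on
\cite{BLL}, whose proof of Theorem~\ref{T-main} is the simplest we know of.
Our purpose is to give a simpler one.

Trivially (ii) implies (i), and (i) applied to $E=k\Z$ gives (iii).
As in \cite{BLL}, the remaining implication is proved in a stronger form.

\begin{theorem}\label{T-dens}
If $p_1,\dots,p_r$ are jointly intersective and $d^*(E)>0$, then for some
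$\varepsilon>0$ the inequality
$d^*\bigl(E\cap(E-p_1(n))\cap\dots\cap(E-p_r(n))\bigr)>\varepsilon$
holds for a syndetic set of $n\in\Z^m$.
\end{theorem}

We write $\Clim_n c_n=c$ when the averages of $(c_n)_{n\in\Z^m}$ tend to $c$
along all F{\o}lner sequences. By a \emph{system} we mean an invertible
probability measure preserving system. Theorem~\ref{T-dens} will be deduced
from its ergodic counterpart.

\begin{theorem}\label{T-erg}
If $p_1,\dots,p_r$ are jointly intersective, $(X,\B,\mu,T)$ is a system and
$\mu(A)>0$, then
\[
I(A):=\Clim_n\mu\bigl(A\cap T^{-p_1(n)}A\cap\dots\cap T^{-p_r(n)}A\bigr)>0.
\]
\end{theorem}

Besides the correspondence principle, Weyl's theorem and textbook facts on
nilpotent Lie groups, we quote two results: the theorem on characteristic
factors (Theorem~\ref{T-char}) and Leibman's equidistribution criterion
(Theorem~\ref{T-Leib}). Both are inputs of \cite{BLL} as well, and neither
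concerns intersectivity or the positivity of a limit. We use no result of
\cite{BLL} and no form of Szemer\'edi's theorem.

The reduction to nilsystems is the standard one. The simplification lies in the
treatment of nilsystems, which takes up most of \cite[Sections 2--4]{BLL}.
There the limit is expressed through the orbit closure of the diagonal in
$X^{r+1}$, by a theorem on the distribution of orbits of subnilmanifolds.
A density point argument on smooth manifolds reduces positivity to topological
recurrence. Recurrence is then derived from a description of polynomial orbits
on tori, passing repeatedly to sublattices of $\Z^m$ on which the family stays
jointly intersective. We make two changes.

First, we average over the whole set $R_k$, and regard an orbit as a polynomial
function of the vector $(p_1(n),\dots,p_r(n))$ that is trivial at the zero
vector. Then no sublattices have to be chosen, and the theory on tori shrinks to
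one remark about real polynomials (Lemma~\ref{L-arith}). Removing one
horizontal character at a time gives equidistribution on the orbit of a rational
\emph{subgroup} (Proposition~\ref{P-equi}), which is more than recurrence.

Second, this stronger conclusion makes the orbit of the diagonal and its
geometry unnecessary. There are countably many rational subgroups, so a single
one serves a positive measure set of points of $A$. The argument of Steinhaus's
theorem on difference sets \cite{St} then finishes the proof.

The individual devices have precedents. Restricting to terms divisible by a
large integer goes back to \cite{KM}. Dividing a polynomial sequence by a
lattice valued one, so as to descend to a subgroup, is the mechanism of
\cite[Proposition 4.3]{BLL} and of the factorization theorem of Green and Tao
\cite{GT}. Leibman \cite{L4} showed that almost all polynomial orbit closures
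are translates of one another; our countability step is a weak substitute for
such a statement, and countability arguments also play a role in \cite{FS}.

Section~\ref{S-red} derives Theorem~\ref{T-erg} from Proposition~\ref{P-equi},
which is proved in Section~\ref{S-equi}. Section~\ref{S-Sz} returns to sets of
integers, and Section~\ref{S-rem} contains two remarks. Throughout
Sections~\ref{S-red}--\ref{S-Sz} the polynomials $p_1,\dots,p_r$ are jointly
intersective, and $p=(p_1,\dots,p_r)\colon\Z^m\to\Z^r$.

%=====================================================
\section{Multiple recurrence and polynomial orbits in nilmanifolds}
\label{S-red}

Let $G$ be a nilpotent Lie group, not necessarily connected, and $\Gamma$ a
discrete cocompact subgroup. The space $X=G/\Gamma$, with its $G$-invariant
probability measure $\mu$ and a map $Tx=ax$, $a\in G$, is called a
\emph{nilsystem}. The following theorem is due to Leibman \cite{L3}. It extends
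\cite{HK2} and rests on the structure theorem of Host and Kra \cite{HK1}
(see also Ziegler \cite{Z}).

\begin{theorem}\label{T-char}
Let $q_1,\dots,q_r$ be integral polynomials on $\Z^m$ and $(X,\B,\mu,T)$ a
system on a standard probability space. For all $f_0,\dots,f_r\in L^\infty(\mu)$
the limit
\[
\Clim_n\int f_0\cdot f_1\circ T^{q_1(n)}\cdots f_r\circ T^{q_r(n)}\,d\mu
\]
exists. Suppose moreover that $T$ is ergodic and that all $q_i$ and all
$q_i-q_j$, $i\ne j$, are nonconstant. Then there are invariant
$\sigma$-algebras $\B_1\subseteq\B_2\subseteq\cdots$, each defining a factor
isomorphic to a nilsystem, such that the limit is unchanged when every $f_i$ is
replaced by its conditional expectation on $\B_\infty=\bigvee_j\B_j$.
\end{theorem}

\begin{lemma}\label{L-red}
If Theorem~\ref{T-erg} holds for nilsystems, then it holds for all systems.
\end{lemma}

\begin{proof}
Coding points by $x\mapsto(1_A(T^jx))_{j\in\Z}$, we may take $X=\{0,1\}^\Z$.
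By the ergodic decomposition and bounded convergence we may take $T$ ergodic.
If $p_i$ or $p_i-p_j$ is constant, this constant is divisible by every $k$ and
so is $0$. Hence, after zero and repeated polynomials are discarded,
Theorem~\ref{T-char} applies in full. (If none remain, $I(A)=\mu(A)$.)

Let $\delta=\mu(A)/2$. The set $A'=\{\mu(A\mid\B_\infty)>\delta\}$ has positive
measure, and $I(A)\ge\delta^{r+1}I(A')$. We continue as in Furstenberg and
Katznelson \cite{FK}. By martingale convergence, the set
$A''=\{\mu(A'\mid\B_j)>1-\frac1{2(r+1)}\}$ has positive measure for some $j$.
On $A''\cap\bigcap_iT^{-p_i(n)}A''$, the conditional probability of
$A'\cap\bigcap_iT^{-p_i(n)}A'$ given $\B_j$ is at least $\frac12$, by the union
bound. Thus $I(A')\ge\frac12I(A'')$, and $I(A'')>0$ because $A''\in\B_j$.
\end{proof}

We recall some facts about a connected, simply connected nilpotent Lie group $L$
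(see \cite[Chapters 1 and 5]{CG}). It is unimodular and its exponential map is a
diffeomorphism, so real powers $b^t=\exp(t\log b)$ are defined. Its closed
connected subgroups are the exponentials of the subalgebras. A map
$\phi\colon\R^r\to L$ is \emph{polynomial} if $\log\phi$ is a polynomial map to
the Lie algebra. Products of polynomial maps are polynomial, by the
Campbell--Hausdorff formula.

Given a discrete cocompact subgroup $\Lambda$ of $L$, a closed connected
subgroup $H$ is \emph{rational} if $H\cap\Lambda$ is cocompact in $H$.
The Lie algebra of such an $H$ is spanned by logarithms of elements of
$\Lambda$, so \emph{there are only countably many rational subgroups}.
We denote by $\mu_H$ the $H$-invariant probability measure on
$H\Lambda/\Lambda\subseteq L/\Lambda$. Its support contains the base point
$\Lambda$.

The next lemma writes the orbits of a nilsystem in these terms. Its proof is the
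usual embedding of a translation in a flow (compare \cite{L1}).

\begin{lemma}\label{L-local}
A nilsystem $(X,\mu,T)$ has finitely many connected components. Each can be
written as $L/\Lambda$, with $L$ and $\Lambda$ as above, in such a way that the
restriction of $\mu$ is $L$-invariant and the following holds for some $d\in\N$.
For every $u\in L$ there is a polynomial map $\phi_u\colon\R\to L$ with
$\phi_u(0)=1$ and
\[
T^j(u\Lambda)=u\,\phi_u(j)\Lambda\qquad\text{for all }j\in d\Z .
\]
\end{lemma}

\begin{proof}
The orbits in $X$ of the identity component $G^o$ are open. So they are finite
in number, they are the components of $X$, and $T$ permutes them. Fix one of
them, $Z$, and $d\in\N$ with $T^dZ=Z$. Moving the base point into $Z$, we have
$Z=G^o\Gamma/\Gamma$ and $a^d=b\gamma$ with $b\in G^o$, $\gamma\in\Gamma$.
Then $T^d(v\Gamma)=b\sigma(v)\Gamma$ for $v\in G^o$, where
$\sigma(v)=\gamma v\gamma^{-1}$. Let $L$ be the universal cover of $G^o$ and
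$\Lambda$ the preimage of $G^o\cap\Gamma$. Lifting $b$ and $\sigma$ to $L$, we
get $Z=L/\Lambda$ and $T^d(u\Lambda)=b\sigma(u)\Lambda$.

As $G$ is nilpotent, $\Ad\gamma$ is unipotent, so $D=\log\Ad\gamma$ is a
nilpotent derivation of the Lie algebra of $L$. Form $\hat L=L\rtimes\R$, where
$t\in\R$ acts by the automorphism with differential $e^{tD}$. This group is
connected, simply connected and nilpotent. The element $\tau\in\hat L$
corresponding to $t=1$ satisfies $b\sigma(u)=(b\tau)u\tau^{-1}$, whence
$T^{dl}(u\Lambda)=\bigl((b\tau)^lu\tau^{-l}\bigr)\Lambda$ for $l\in\Z$. Take
\[
\phi_u(y)=u^{-1}(b\tau)^{y/d}\,u\,\tau^{-y/d}.
\]
This polynomial map has trivial image in $\hat L/L=\R$, so its values lie in $L$.
\end{proof}

Choose $s\in\N$ such that all $sp_i$ have integer coefficients. Then $R_k$ is a
nonempty union of residue classes modulo $sk\Z^m$, and in particular has
positive density. A sequence $(x_n)_{n\in\Z^m}$ in a compact metric space is
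said to be \emph{$\nu$-distributed along $R_k$} if the averages of the point
masses $\delta_{x_n}$ over $n\in R_k\cap[1,N]^m$ converge weakly to $\nu$ as
$N\to\infty$. We shall prove the following in Section~\ref{S-equi}.

\begin{proposition}\label{P-equi}
Let $L$ be a connected, simply connected nilpotent Lie group, $\Lambda$ a
discrete cocompact subgroup, and $\phi\colon\R^r\to L$ a polynomial map with
$\phi(0)=1$. Then there are a rational subgroup $H$ and $k\in\N$ such that
$\phi(p(n))\Lambda$ is $\mu_H$-distributed along $R_l$ for every multiple $l$
of $k$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T-erg}]
By Lemma~\ref{L-red} we may assume that $X$ is a nilsystem. Shrinking $A$, we
may assume that it is a Borel subset of one component $Z=L/\Lambda$, presented
as in Lemma~\ref{L-local}. Let $\pi\colon L\to Z$ be the projection. Normalize
the Haar measure $|\cdot|$ of $L$ so that $|B|=\mu(\pi(B))$ for Borel sets $B$
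on which $\pi$ is injective.

For $u\in L$, apply Proposition~\ref{P-equi} to $L^r$, $\Lambda^r$ and the map
$y\mapsto(\phi_u(y_1),\dots,\phi_u(y_r))$. We obtain a rational subgroup $H$ of
$L^r$ and a multiple $k$ of $d$ such that
\begin{equation}\label{e-dist}
\bigl(u^{-1}T^{p_1(n)}\pi(u),\dots,u^{-1}T^{p_r(n)}\pi(u)\bigr)\in Z^r
\quad\text{is $\mu_H$-distributed along $R_k$.}
\end{equation}
For a fixed pair $(H,k)$ the set of $u$ satisfying \eqref{e-dist} is Borel,
since each term depends continuously on $u$ and weak convergence can be tested
on countably many functions. There are countably many pairs. So \emph{one} pair
$(H,k)$ works for all $u$ in a Borel set $B\subseteq\pi^{-1}(A)$ with $|B|>0$.
Shrink $B$ so that $\pi$ is injective on it, and put
\[
c=\int_{Z^r}\int_B\prod_{i=1}^r1_A(uz_i)\,du\,d\mu_H(z).
\]

We claim that $c>0$. If $z=(\pi(h_1),\dots,\pi(h_r))$, the inner integral is at
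least $|B\cap Bh_1^{-1}\cap\dots\cap Bh_r^{-1}|$. Translations are continuous in
$L^1(L)$, so this exceeds $|B|/2$ when all the $h_i$ are close to $1$. The
corresponding points $z$ form a neighborhood of the base point of $Z^r$, and
such a neighborhood has positive $\mu_H$-measure. This proves the claim.

Write $c_n=\mu\bigl(A\cap\bigcap_iT^{-p_i(n)}A\bigr)$, and let $\Av_N$ denote
the average over $n\in R_k\cap[1,N]^m$. Let $U$ be open, with
$A\subseteq U\subseteq Z$. Since $\pi(B)\subseteq A$ and $T$ preserves $\mu$,
\[
c_n\ge\int_B\prod_{i=1}^r1_U\bigl(T^{p_i(n)}\pi(u)\bigr)\,du
-r\mu(U\setminus A).
\]
For $u\in B$ the set $(u^{-1}U)^r$ is open, so \eqref{e-dist} gives
\[
\liminf_{N\to\infty}\Av_N\prod_{i=1}^r1_U\bigl(T^{p_i(n)}\pi(u)\bigr)
\ge\mu_H\bigl((u^{-1}U)^r\bigr)\ge\int_{Z^r}\prod_{i=1}^r1_A(uz_i)\,d\mu_H(z).
\]
By Fatou's lemma and Fubini's theorem,
$\liminf_N\Av_Nc_n\ge c-r\mu(U\setminus A)$. Here $c$ does not depend on $U$,
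and $\mu(U\setminus A)$ can be made arbitrarily small. The limit $I(A)$ exists
and all $c_n$ are nonnegative, so $I(A)\ge\rho c>0$, where $\rho$ is the density
of $R_k$.
\end{proof}

%=====================================================
\section{Intersective polynomials and equidistribution on nilmanifolds}
\label{S-equi}

Let $\Q[n]+\R$ denote the set of real polynomials in $n=(n_1,\dots,n_m)$ whose
coefficients are rational, except possibly for the constant term. Membership in
this set is unaffected by a substitution $n\mapsto Mn+v$ with $M\in\N$,
$v\in\Z^m$.

\begin{lemma}\label{L-arith}
Let $F\in\R[y_1,\dots,y_r]$ satisfy $F(0)=0$ and $F\circ p\in\Q[n]+\R$.
Then there is $k\in\N$ such that $F(p(n))\in\Z$ for all $n\in R_k$.
\end{lemma}

\begin{proof}
Write $F=F_0+\theta_1F_1+\dots+\theta_tF_t$, where $1,\theta_1,\dots,\theta_t$
are linearly independent over $\Q$ and the $F_j$ are rational polynomials
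without constant term. Let $k$ be a common denominator of their coefficients.
Then $F_j(p(n))\in l\Z$ for all $l\in\N$ and $n\in R_{kl}$. For $j\ge1$ the
hypothesis forces $F_j\circ p$ to be constant. As every $R_{kl}$ is nonempty,
this constant lies in $l\Z$ for every $l$, and so it is $0$. Hence
$F\circ p=F_0\circ p$, which is an integer on $R_k$.
\end{proof}

A sequence $(x_n)_{n\in\Z^m}$ in $L/\Lambda$ is \emph{well distributed} if
$\Clim_nf(x_n)=\int f\,d\mu_L$ for every continuous $f$. We need the following
criterion, in which $L$ and $\Lambda$ are as in Proposition~\ref{P-equi}.

\begin{theorem}[Leibman \cite{L2}]\label{T-Leib}
Let $g\colon\R^m\to L$ be polynomial. The sequence $(g(n)\Lambda)_{n\in\Z^m}$
is well distributed in $L/\Lambda$ as soon as its image in the torus
$L/[L,L]\Lambda$ is well distributed.
\end{theorem}

(In \cite{L2} polynomial sequences are products
$a_1^{q_1(n)}\cdots a_t^{q_t(n)}$ with integral polynomials $q_j$. Expanding $g$
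in Malcev coordinates, one monomial at a time, puts it in this form.)

The characters of this torus come from continuous homomorphisms
$\eta\colon L\to\R$ with $\eta(\Lambda)\subseteq\Z$. By Weyl's theorem \cite{W},
a real polynomial outside $\Q[n]+\R$ is well distributed modulo $1$. Therefore,
if $g(n)\Lambda$ is not well distributed, then $\eta\circ g\in\Q[n]+\R$ for some
nonzero $\eta$ of this kind. As $\Lambda$ is cocompact, $\eta(\Lambda)\neq\{0\}$,
and dividing $\eta$ by an integer we may arrange that $\eta(\Lambda)=\Z$.

\begin{proof}[Proof of Proposition~\ref{P-equi}]
We use induction on $\dim L$. Suppose first that $\phi(p(Mn+v))\Lambda$ is well
distributed for all $M\in\N$ and $v\in\Z^m$, as it is when $\dim L=0$. Since
each $R_l$ is a finite union of residue classes, we can take $H=L$ and $k=1$.

Otherwise there is a continuous homomorphism $\eta\colon L\to\R$ with
$\eta(\Lambda)=\Z$ such that the polynomial $F=\eta\circ\phi$ satisfies
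$F\circ p\in\Q[n]+\R$. As $F(0)=0$, Lemma~\ref{L-arith} provides $k_1$ with
$F(p(n))\in\Z$ on $R_{k_1}$. Pick $\gamma\in\Lambda$ with $\eta(\gamma)=1$ and
put
\[
\psi(y)=\phi(y)\gamma^{-F(y)}.
\]
Then $\psi$ is a polynomial map with values in $L'=\ker\eta$, $\psi(0)=1$, and
\[
\psi(p(n))\Lambda=\phi(p(n))\Lambda\qquad\text{for }n\in R_{k_1}.
\]
The subgroup $L'$ is connected and has codimension one, because $\eta\circ\exp$
is linear and nonzero. It is rational, because $L'\Lambda=\eta^{-1}(\Z)$ is
closed. The induction hypothesis, applied to $L'$, $L'\cap\Lambda$ and $\psi$,
gives a rational subgroup $H\subseteq L'$ and an integer $k_2$. Then $H$ and
$k=k_1k_2$ work for $\phi$, since $R_l\subseteq R_{k_1}$ whenever $k$ divides $l$.
\end{proof}

%=====================================================
\section{The polynomial Szemer\'edi theorem}\label{S-Sz}

\begin{proof}[Proof of Theorems~\ref{T-dens} and \ref{T-main}]
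Furstenberg's correspondence principle (\cite{Fu}; see \cite{Be} for this form)
attaches to $E$ a system and a set $A$ with $\mu(A)=d^*(E)$ such that
$d^*\bigl(E\cap\bigcap_i(E-h_i)\bigr)\ge\mu\bigl(A\cap\bigcap_iT^{-h_i}A\bigr)$
for all $h_1,\dots,h_r\in\Z$. Let $\varepsilon=I(A)/2$, which is positive by
Theorem~\ref{T-erg}, and let $S$ be the set of $n$ with
$\mu\bigl(A\cap\bigcap_iT^{-p_i(n)}A\bigr)>\varepsilon$. If $S$ were not
syndetic, its complement would contain arbitrarily large cubes. These would form
a F{\o}lner sequence along which the averages defining $I(A)$ are at most
$I(A)/2$, a contradiction. This proves Theorem~\ref{T-dens}. As
$S\subseteq N_P(E)$, it also shows that (iii) implies (ii) in
Theorem~\ref{T-main}.
\end{proof}

%=====================================================
\section{Concluding remarks}\label{S-rem}

\subsection{The role of intersectivity}

On a nilsystem the hypothesis has two uses: $R_k$ has positive density, and the
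constants in Lemma~\ref{L-arith} vanish. The second is what places the orbit on
a subgroup rather than on a coset. The pair $p_1(n)=n$, $p_2(n)=2n+1$ of
\cite[Section 6.2]{BLL} shows what goes wrong otherwise. For irrational $\alpha$
and $F(y)=\alpha(y_2-2y_1)$, the polynomial $F\circ p$ is the constant $\alpha$.
Accordingly, the sequence $(p_1(n)\alpha,p_2(n)\alpha)$ in $\R^2/\Z^2$ stays on
a circle that misses the origin.

\subsection{Several transformations}

In Lemma~\ref{L-local} the pair $(L,\Lambda)$ does not depend on the
translation. The argument for nilsystems therefore applies to any translations
$T_1,\dots,T_r$ of one nilmanifold, commuting or not, with the map $\phi_u$ of
$T_i$ used in the $i$th coordinate. It shows that the averages of
$\mu\bigl(A\cap\bigcap_iT_i^{-p_i(n)}A\bigr)$ over $[1,N]^m$ have positive lower
limit when $\mu(A)>0$. For general commuting transformations, positivity is
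conjectured in \cite[Section 6.3]{BLL}. Our proof does not reach that case,
since Theorem~\ref{T-char} is no longer available; see \cite{FS} for recent
progress.

%=====================================================
\end{document}
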